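# Cohen–Macaulay DG-rings via one Koszul complex

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Shaul's characterization of local-Cohen–Macaulay DG-rings, including his amplitude inequalities and the DG Bass conjecture, with no noetherian model hypothesis. Every invariant in the theorem is computed by one integer, the amplitude of the Koszul complex on an arbitrary system of parameters. The proof uses no duality, dimension theory or intersection theory for DG-modules. Its only deep input is the New Intersection Theorem for ordinary rings, applied once.

## 1. The theorem

DG-rings are commutative and non-positive, with differential of degree $+1$. The numbers $\inf X$, $\sup X$ and $\operatorname{amp}X=\sup X-\inf X$ refer to the cohomology of $X$.

Throughout, $A$ is a noetherian local DG-ring with bounded cohomology. That is, $S=H^0(A)$ is a noetherian local ring and $H(A)$ is a finitely generated $S$-module. We write $\mathfrak m$ for the maximal ideal of $S$, and put $k=S/\mathfrak m$ and $d=\dim S$. The subscript in $\mathsf D^b_f(A)$ and $\mathsf D^+_f(A)$ means that each cohomology module is finitely generated.

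For a sequence $\mathbf y=y_1,\dots,y_r$ in $\mathfrak m$, lifted to $A^0$, put
$$X/\!/\mathbf y=\operatorname{Kos}(A^0;\mathbf y)\otimes_{A^0}X .$$
This is the iterated cone of multiplication by the $y_i$. An element is *$X$-regular* if it acts injectively on $H^{\inf X}(X)$. The sequence $\mathbf y$ is *$A$-regular* if each $y_i$ is regular on $A/\!/(y_1,\dots,y_{i-1})$. The greatest length of such a sequence is $\operatorname{seq.depth}A$.

A DG-module $M\in\mathsf D^+(A)$ has *finite injective dimension* if there is an $n$ with $\operatorname{Ext}^i_A(Y,M)=0$ for all bounded $Y$ and all $i>n-\inf Y$. A *dualizing* DG-module is an $R\in\mathsf D^+_f(A)$ of finite injective dimension for which $A\to\operatorname{RHom}_A(R,R)$ is an isomorphism. The DG-ring $A$ is *Gorenstein* if it has finite injective dimension over itself.

**Theorem A** (Shaul [S1, Theorem 2], completed by Yang [Y]). *The following are equivalent.*

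1. *$A$ is local-Cohen–Macaulay, that is, $\operatorname{seq.depth}A=d$.*
2. *Some system of parameters $x_1,\dots,x_d$ of $S$ is $A$-regular, and each $A_i=A/\!/(x_1,\dots,x_i)$ is local-Cohen–Macaulay with $\dim H^0(A_i)=d-i$.*
3. *$\operatorname{amp}\mathrm R\Gamma_{\mathfrak m}(A)=\operatorname{amp}A$.*
4. *The derived completion $\widehat A=\mathrm L\Lambda(A,\mathfrak m)$ is local-Cohen–Macaulay.*
5. *Some nonzero $M\in\mathsf D^b_f(A)$ of finite injective dimension has $\operatorname{amp}M=\operatorname{amp}A$.*

*If $A$ has a dualizing DG-module $R$, they are also equivalent to*

6. *$\operatorname{amp}R=\operatorname{amp}A$.*

*They hold if $A$ is Gorenstein, and they hold if $d=0$.*

We prove a numerical statement valid for every $A$. **Fix any system of parameters $\mathbf x=x_1,\dots,x_d$ of $S$, and put**
$$K=A/\!/\mathbf x,\qquad c=\operatorname{amp}K=-\inf K.$$

**Theorem B.**

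- **(a)** *$c\ge\operatorname{amp}A$, with equality if and only if $\mathbf x$ is $A$-regular.*
- **(b)** *$c=\operatorname{amp}\mathrm R\Gamma_{\mathfrak m}(A)=\operatorname{amp}A+d-\operatorname{seq.depth}A$.*
- **(c)** *$c$ is the least amplitude of a nonzero $M\in\mathsf D^b_f(A)$ of finite injective dimension.*
- **(d)** *$c=\operatorname{amp}R$ for every dualizing DG-module $R$.*
- **(e)** *$\widehat A$ is a noetherian local DG-ring with the same amplitude, the same $d$ and the same $c$ as $A$.*

This also contains the local inequalities of [S1, Theorem 1] and Minamoto's conjectured inequality $\operatorname{amp}M\ge\operatorname{amp}A$.

### Previous proofs

Shaul [S1] first extends Foxby's dimension and depth theory to DG-modules. He constructs a regular system of parameters using DG associated primes and a second, dual set of primes. He also uses Minamoto's depth formula [Mi], the structure theory of injective DG-modules, and DG local duality. For (5)⇒(1) he assumes a noetherian model and quotes Jørgensen [J, Theorem B]. That result rests on dualizing complexes, Iversen's work [Iv] and the New Intersection Theorem.

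Yang [Y, §4] removed the model hypothesis by developing an intersection theorem for DG-modules. Ferraro and Nason [FN] recovered her result and extended it to derived complete DG-modules, using a DG theory of width. Their inequalities are DG counterparts of those of Christensen, Ferraro and Holm [CFH], whose proofs use big Cohen–Macaulay modules. Both [Y] and [FN] prove more general inequalities than we do, but both build on the theory of [S1].

### What is new

The contribution is the proof. The equalities in Theorem B can also be assembled from the literature. Organizing the argument around $K$ gives three simplifications.

- No special system of parameters is constructed. Every one works, and the basic inequality (a) is Nakayama's lemma.
- One elementary formula (Lemma 2), applied to $A$, to $R$ and to a one-dimensional quotient ring, replaces DG local duality and the DG amplitude and intersection theorems.
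- For (5)⇒(1), the only inequality to be proved involves $\operatorname{Ext}_A(k,M)$ and $\inf M$. It passes to $H^0(A)$ by adjunction, so neither a model nor a completion of $A$ is needed there.

The individual devices are classical. Koszul complexes measure depth; see [FI], and [S3] for DG-rings. The statement about infima in Lemma 1(i) is in [Mi]. Lemma 2 is a DG form of Ischebeck's formula [Is], and its case $X=A$ is the Bass formula, proved for these DG-rings in [Mi]. Over ordinary rings Lemma 3 is a known form of Bass's conjecture, and its localization step is Bass's [B]. Dualizing $K$ is the classical construction also used in [S1]. We prove all of these below.

### What we assume

We use the basic formalism of derived categories of DG-modules [Ye], including the following fact.

**(F)** For $X\in\mathsf D^b(A)$ and $M\in\mathsf D^+(A)$, one has $\inf\operatorname{RHom}_A(X,M)\ge\inf M-\sup X$. If $X$ and $M$ have finitely generated cohomology modules, so does $\operatorname{RHom}_A(X,M)$.

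Indeed, $X$ has a semifree resolution with generators in degrees $\le\sup X$, and with finitely many in each degree when $X\in\mathsf D^b_f(A)$.

From [S2] we take only the constructions of $\mathrm R\Gamma_{\mathfrak m}$ and $\widehat A$, recalled where needed. Over ordinary rings we use textbook commutative algebra, including Matlis duality and Grothendieck's theorem $H^d_{\mathfrak m}(S)\ne0$ [BH], together with the following result.

**New Intersection Theorem** (Peskine–Szpiro, Hochster, Roberts; see [R]). *Let $F$ be a complex of finitely generated free modules over a noetherian local ring $Q$, concentrated in degrees $a,\dots,b$. If $H(F)$ is nonzero and has finite length, then $b-a\ge\dim Q$.*

For an ordinary ring, (5)⇒(1) is Bass's conjecture itself. All the proofs discussed above also depend on this theorem or a stronger one.

## 2. Regular sequences and local cohomology

**Lemma 1.** *Let $0\ne X\in\mathsf D^+(A)$ and $y\in\mathfrak m$.*

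*(i) If $X\in\mathsf D^+_f(A)$, then $X/\!/y\in\mathsf D^+_f(A)$ and $\sup X/\!/y=\sup X$, even if this is infinite. Moreover, $\inf X/\!/y$ equals $\inf X$ if $y$ is $X$-regular, and equals $\inf X-1$ otherwise.*

*(ii) If $H(X)$ is $\mathfrak m$-torsion, then so is $H(X/\!/y)$, and $\inf X/\!/y=\inf X-1$.*

*Proof.* Use the exact sequences
$$0\to H^i(X)/yH^i(X)\to H^i(X/\!/y)\to\ker\big(y\mid H^{i+1}(X)\big)\to0 .$$
In (i), Nakayama's lemma makes the left term nonzero whenever $H^i(X)\neq 0$. In (ii), $y$ has nonzero kernel on every nonzero torsion module. ∎

**Proof of (a).** Apply Lemma 1(i) $d$ times. It gives $\inf K\le\inf A$, with equality exactly when each successive $x_i$ is regular. ∎

For $X\in\mathsf D^b_f(A)$, the module $H(X/\!/\mathbf x)$ is finitely generated and killed by $\mathbf x$. Hence it has finite length. This applies in particular to $H(K)$.

**Proof of (b).** The functor $\Gamma=\mathrm R\Gamma_{\mathfrak m}$ is given by tensoring over $A^0$ with the Čech complex $\bigotimes_i(A^0\to A^0[x_i^{-1}])$; see [S2, Corollaries 2.13 and 2.15]. This is a complex of flat modules in degrees $0,\dots,d$. Its finite filtration by degree gives the usual spectral sequence
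$$H^p_{\mathfrak m}(H^q(X))\Longrightarrow H^{p+q}(\Gamma X),\qquad 0\le p\le d .$$
We read off three facts.

- $H(\Gamma X)$ is $\mathfrak m$-torsion, and it equals $H(X)$ if $H(X)$ is $\mathfrak m$-torsion.
- $\sup\Gamma A=d$, because the top corner is $H^d_{\mathfrak m}(S)\ne0$.
- For $0\ne X\in\mathsf D^+(A)$ we have $\inf\Gamma X\ge\inf X$, with equality if and only if the bottom corner $H^0_{\mathfrak m}(H^{\inf X}(X))$ is nonzero.

Since $\Gamma$ commutes with Koszul complexes, Lemma 1(ii) gives
$$-c=\inf K=\inf\Gamma K=\inf\big((\Gamma A)/\!/\mathbf x\big)=\inf\Gamma A-d .$$
Thus $\inf\Gamma A=d-c$ and $\operatorname{amp}\Gamma A=c$.

Now let $\mathbf y$ be an $A$-regular sequence of length $r$, and put $B=A/\!/\mathbf y$. By Lemma 1, $\inf B=-\operatorname{amp}A$ and $\inf\Gamma B=d-c-r$. The third fact gives
$$r\le d-c+\operatorname{amp}A .$$
If the inequality is strict, then $\mathfrak m$ is not an associated prime of the finitely generated $S$-module $H^{\inf B}(B)$. Some element of $\mathfrak m$ is then a nonzerodivisor on that module, so $\mathbf y$ can be extended. Hence $\operatorname{seq.depth}A=d-c+\operatorname{amp}A$. ∎

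## 3. Finite injective dimension

For $M\in\mathsf D^+_f(A)$ put
$$s(M)=\sup\operatorname{RHom}_A(k,M),$$
where $\sup0=-\infty$. If $M$ has finite injective dimension, then $s(M)<\infty$.

**Lemma 2.** *Let $M\in\mathsf D^+_f(A)$ with $s=s(M)<\infty$. Let $0\ne X\in\mathsf D^b_f(A)$, and let $\mathbf y=y_1,\dots,y_r$ in $\mathfrak m$ be such that $H(X/\!/\mathbf y)$ has finite length. Then*
$$\sup\operatorname{RHom}_A(X,M)=s-r-\inf(X/\!/\mathbf y).$$

*Proof.* Suppose first that $r=0$. We use induction on the length of $H(X)$. Put $t=\inf X$. A nonzero socle element of $H^t(X)$ gives a morphism
$$k[-t]\to H^t(X)[-t]\to X$$
that is injective on cohomology. Its cone $X'$ has cohomology of smaller length, and none in degrees below $t$. Consider the exact sequence
$$\operatorname{Ext}^i_A(X',M)\to\operatorname{Ext}^i_A(X,M)\to\operatorname{Ext}^{i+t}_A(k,M)\to\operatorname{Ext}^{i+1}_A(X',M).$$
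By induction, or because $X'=0$, we have $\operatorname{Ext}^i_A(X',M)=0$ for $i>s-t$. So $\operatorname{Ext}^i_A(X,M)=0$ for $i>s-t$. If $s\neq-\infty$, then $\operatorname{Ext}^{s-t}_A(X,M)$ surjects onto $\operatorname{Ext}^s_A(k,M)\ne0$. This proves the case $r=0$.

In general, $\operatorname{RHom}_A(-,M)$ turns the cone of $y_i$ into the cone of $y_i$ shifted by $[-1]$. Hence
$$\operatorname{RHom}_A(X/\!/\mathbf y,M)\cong\big(\operatorname{RHom}_A(X,M)/\!/\mathbf y\big)[-r].$$
The left side has supremum $s-\inf(X/\!/\mathbf y)$ by the case $r=0$. The right side has supremum $\sup\operatorname{RHom}_A(X,M)+r$ by (F) and Lemma 1(i). ∎

Taking $X=A$ and $\mathbf y=\mathbf x$ gives $\sup M=s(M)-d+c$. So if $M\ne0$ and $s(M)<\infty$, then $s(M)$ is an integer, $M$ is bounded, and
$$\operatorname{amp}M=c+\big(s(M)-d-\inf M\big).\tag{$*$}$$
The next lemma says that the term in parentheses is nonnegative.

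**Lemma 3.** *If $0\ne M\in\mathsf D^+_f(A)$ and $s(M)<\infty$, then $s(M)\ge d+\inf M$.*

*Proof.* Choose a prime $P$ of the completion $\widehat S$ with $\dim\widehat S/P=d$. Change the base ring along $A\to S\to\widehat S\to\widehat S/P$, applying to $M$ in turn the functors
$$\operatorname{RHom}_A(S,-),\qquad \widehat S\otimes_S-,\qquad \operatorname{RHom}_{\widehat S}(\widehat S/P,-).$$
By adjunction or flat base change, each step preserves $\operatorname{Ext}^*(k,M)$. It therefore preserves the integer $s(M)$, and the new complex is nonzero. By (F) or flatness, each step preserves $\mathsf D^+_f$ and does not decrease $\inf M$.

Complete local rings are catenary. It thus suffices to prove the lemma when $A$ is an ordinary catenary noetherian local domain. We do this by induction on $d$, writing $s=s(M)$.

*Case 1: $H(M)$ has finite length.* This includes the case $d=0$, since $M$ is bounded. Let $(-)^\vee$ denote the Matlis dual, and let $F$ be the minimal free resolution of $M^\vee$. Its terms are finitely generated, and $H(F)$ is nonzero of finite length. Since $M\cong F^\vee$, adjunction and minimality give
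$$\operatorname{Ext}^i_A(k,M)\cong(k\otimes_AF^{-i})^\vee .$$
So $F^{-i}=0$ unless $\inf M\le i\le s$. The New Intersection Theorem gives $s-\inf M\ge d$.

*Case 2: $H(M)$ does not have finite length.* Then its support contains a prime $\mathfrak p$ with $\dim A/\mathfrak p=1$. Choose $y\in\mathfrak m\setminus\mathfrak p$. Then $(A/\mathfrak p)/\!/y\cong A/(\mathfrak p,y)$ is a nonzero module of finite length, so Lemma 2 gives
$$\sup\operatorname{RHom}_A(A/\mathfrak p,M)=s-1 .$$
Localizing at $\mathfrak p$ shows that $s(M_{\mathfrak p})\le s-1$, where the left side is computed over $A_{\mathfrak p}$. This ring is a catenary local domain of dimension $d-1$. By induction,
$$s-1\ge s(M_{\mathfrak p})\ge d-1+\inf M_{\mathfrak p}\ge d-1+\inf M .\qquad∎$$

**Proof of (c).** Formula $(*)$ and Lemma 3 give $\operatorname{amp}M\ge c$. It remains to attain this bound.

Let $E$ be the injective hull of $k$ over the ordinary ring $A^0$, which need not be noetherian. Define the DG $A$-module
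$$M=\operatorname{Hom}_{A^0}(K,E).$$
The functor $\operatorname{Hom}_{A^0}(-,E)$ is exact and sends $k$ to $k$. So $H^i(M)$ has the same finite length as $H^{-i}(K)$. Hence $0\ne M\in\mathsf D^b_f(A)$ and $\operatorname{amp}M=c$.

For every DG-module $Y$, adjunction gives
$$\operatorname{Hom}_A(Y,M)\cong\operatorname{Hom}_{A^0}(Y/\!/\mathbf x,E).$$
The right side is acyclic when $Y$ is, so $M$ is K-injective and this complex computes $\operatorname{RHom}_A(Y,M)$. Since $\inf(Y/\!/\mathbf x)\ge\inf Y-d$, it has no cohomology above degree $d-\inf Y$. Thus $M$ has finite injective dimension. ∎

**Proof of (d).** The DG-module $R$ is nonzero and $s(R)<\infty$, so $R$ is bounded. Apply Lemma 2 with $X=M=R$ and $\mathbf y=\mathbf x$, followed by Lemma 1(i):
$$0=\sup\operatorname{RHom}_A(R,R)=s(R)-d-\inf(R/\!/\mathbf x)\ge s(R)-d-\inf R .$$
So $\operatorname{amp}R\le c$ by $(*)$, and equality holds by (c). ∎

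## 4. Completion

We recall the construction of $\widehat A$ from [S2, Proposition 2.4 and Theorem 4.8]. One replaces $A$ by a quasi-isomorphic weakly proregular DG-ring and takes its adic completion. The replacement changes neither $H(A)$ nor $H(K)$. As a morphism in $\mathsf D(A)$, the DG-ring map $A\to\widehat A$ is the natural map $A\to\Lambda A$, where
$$\Lambda X=\operatorname{Hom}_{A^0}(T,X).$$
Here $T$ is the telescope complex, the standard bounded free resolution of the Čech complex on lifts of generators of $\mathfrak m$.

For a finitely generated $S$-module $Y$, the complex $\Lambda Y=\operatorname{Hom}_S(S\otimes_{A^0}T,Y)$ is the classical derived completion over the noetherian ring $S$. It is therefore the module $\widehat Y$ in degree $0$ [PSY].

**Proof of (e).** The functor $\Lambda$ is triangulated. By the preceding paragraph and induction on amplitude, it does not enlarge the interval of degrees in which an object $X\in\mathsf D^b_f(A)$ has cohomology. The truncation triangles then give natural isomorphisms
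$$H^i(\Lambda X)\cong H^i(\Lambda\tau^{\le i}X)\cong H^0(\Lambda H^i(X))\cong\widehat{H^i(X)} .$$

For $X=A$, this identifies $H(A)\to H(\widehat A)$ with the completion map. The product on $H(\widehat A)$ is $S$-bilinear, hence $\mathfrak m$-adically continuous, so it is the completed product. Thus $H(\widehat A)\cong\widehat S\otimes_SH(A)$ as graded rings. It follows that $\widehat A$ is noetherian local, has the same amplitude and the same $d$ as $A$, and has $\mathbf x$ as a system of parameters.

For $X=K$, we get $H(\widehat A/\!/\mathbf x)\cong H(\Lambda K)\cong H(K)$, because $H(K)$ has finite length. So $c$ is unchanged. ∎

## 5. Proof of Theorem A

By Theorem B, each of (1), (3), (4), (5) and (6) is equivalent to the equality
$$c=\operatorname{amp}A .$$
Parts (a) and (b) also give $\operatorname{seq.depth}A\le d$. So any $A$-regular sequence of length $d$ forces (1), and in particular (2) implies (1).

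Conversely, if $c=\operatorname{amp}A$, then $\mathbf x$ is $A$-regular by (a). Each $A_i$ is a noetherian local DG-ring with bounded cohomology, and $H^0(A_i)=S/(x_1,\dots,x_i)$ has dimension $d-i$. The sequence $x_{i+1},\dots,x_d$ is $A_i$-regular and has that length. So $A_i$ is local-Cohen–Macaulay, which proves (2).

If $A$ is Gorenstein, then $M=A$ satisfies (5). If $d=0$, then $K=A$, so $c=\operatorname{amp}A$. ∎

**Remark.** The inequality $\operatorname{amp}A\le\operatorname{amp}R$ in [S1, Theorem 1] is stated for any noetherian DG-ring with a dualizing DG-module, without assuming that it is local or bounded. This follows directly from the inequality in (F), which needs neither assumption. If $\operatorname{amp}R<\infty$, then
$$-\operatorname{amp}A=\inf\operatorname{RHom}_A(R,R)\ge\inf R-\sup R=-\operatorname{amp}R .$$

## References

[B] H. Bass, *On the ubiquity of Gorenstein rings*, Math. Z. 82 (1963), 8–28.

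[BH] W. Bruns and J. Herzog, *Cohen–Macaulay Rings*, revised edition, Cambridge University Press, 1998.

[CFH] L. W. Christensen, L. Ferraro and H. Holm, *Amplitude inequalities for local (co)homology*, arXiv:2606.02850.

[FI] H.-B. Foxby and S. Iyengar, *Depth and amplitude for unbounded complexes*, Contemp. Math. 331 (2003), 119–137.

[FN] L. Ferraro and Z. Nason, *Width and amplitude inequalities over DG-rings*, arXiv:2610.37878.

[Is] F. Ischebeck, *Eine Dualität zwischen den Funktoren Ext und Tor*, J. Algebra 11 (1969), 510–531.

[Iv] B. Iversen, *Amplitude inequalities for complexes*, Ann. Sci. École Norm. Sup. (4) 10 (1977), 547–558.

[J] P. Jørgensen, *Amplitude inequalities for differential graded modules*, Forum Math. 22 (2010); arXiv:math/0601416.

[Mi] H. Minamoto, *Homological identities and dualizing complexes of commutative differential graded algebras*, Israel J. Math. 242 (2021), 1–36.

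[PSY] M. Porta, L. Shaul and A. Yekutieli, *On the homology of completion and torsion*, Algebr. Represent. Theory 17 (2014), 31–67.

[R] P. Roberts, *Le théorème d'intersection*, C. R. Acad. Sci. Paris Sér. I Math. 304 (1987), 177–180.

[S1] L. Shaul, *The Cohen–Macaulay property in derived commutative algebra*, Trans. Amer. Math. Soc. 373 (2020), 6095–6138; arXiv:1902.06771.

[S2] L. Shaul, *Completion and torsion over commutative DG rings*, Israel J. Math. 232 (2019); arXiv:1605.07447.

[S3] L. Shaul, *Koszul complexes over Cohen–Macaulay rings*, Adv. Math. 386 (2021); arXiv:2005.10764.

[Y] X. Yang, *Intersection Theorem for DG-modules*, arXiv:2405.00240.

[Ye] A. Yekutieli, *Derived Categories*, Cambridge University Press, 2020.
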